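# Coming down from infinity in a spatial continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a spatial coalescent with multiple mergers has dust, when it comes down from infinity, and how fast. The space is any second countable locally compact abelian group, and the migration is any Lévy process. All three answers are given by one function γ, defined by a quadratic variational problem. Under a logarithmic moment condition that cannot be dropped, the coalescent comes down from infinity if and only if ∫^∞ dq/(qγ(q)) < ∞. We evaluate γ for the continuum hierarchical Cannings process with arbitrary rates and for spatial Λ-Fleming–Viot processes on ℝ^d. The same method answers a question of Evans, Morris and Sen on coalescing Markov processes in non-compact spaces.

## 1. Introduction and results

### 1.1 Previous results

Without space the theory is complete. For a Λ-coalescent with $\Lambda(\{1\})=0$, put $\psi(q)=\int(e^{-qr}-1+qr)r^{-2}\Lambda(dr)$. There is dust iff $\psi(q)/q$ is bounded (Pitman [P]). The coalescent comes down from infinity iff Grey's condition $\int^\infty dq/\psi(q)<\infty$ holds (Schweinsberg [S]; in this form, Bertoin and Le Gall [BL]). The number of blocks then follows $v'=-\psi(v)$ (Berestycki, Berestycki and Limic [BBL]). On finite graphs the criterion is unchanged (Limic and Sturm [LS]).

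In a continuum, only special cases were known.

- The dual of the spatial Λ-Fleming–Viot process [BaEV] never comes down from infinity when lineages jump at a finite rate (Véber and Wakolbinger [VW]). Scaling limits such as those of [BeEV] have infinite rates.
- Freeman [F] classified a hierarchical model without migration in which every event replaces the entire population of a ball.
- Coalescing Brownian motions on ℝ become locally finite instantly (Arratia; see [BMS] for delayed coalescence). Evans, Morris and Sen [EMS] proved this for stable processes of index above 1, for Brownian motion on the Sierpinski gasket, and on compact spaces under two-sided heat kernel bounds. They posed the open problem of finding a general method for non-compact spaces.
- Greven and den Hollander [GH1, GH2], building on [EF, GHKK], study the Cannings process on the continuum hierarchical group. Under regularity conditions on the rates, they state a dichotomy between dust and a proper genealogy. They do not determine the density of ancestors, and they describe the Euclidean case as open.

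We prove spatial versions of all three non-spatial results, the third up to universal constants.

### 1.2 The model

Let $G$ be a second countable locally compact abelian group with Haar measure $dx$. Ancestral lineages migrate as independent copies of a Lévy process on $G$.

An *event type* is a pair $(f,r)$ with $f:G\to[0,1]$, $0<|f|:=\int f<\infty$ and $r\in[0,1]$. Events $(t,z,f,r)$ form a Poisson process with intensity $dt\,dz\,\nu(df,dr)$. In an event:

1. A lineage at $x$ is *involved* with probability $f(x-z)$, independently of the others.
2. Each involved lineage is independently *marked* with probability $r$, and the marked lineages merge.
3. The merged lineage and each unmarked involved lineage jump to independent points with density $f(\cdot-z)/|f|$.

The event has *mass* $m=r|f|$ and *impact* $u=r\sup f$. We write $U,U'$ for independent points with density $\pi=f/|f|$.

The model has *finite rate* if $\int|f|\,d\nu<\infty$. Finite systems are then well defined and consistent, so countable systems exist. A single lineage is a Lévy process, with characteristic exponent $\Psi$. Its symmetrised Dirichlet form is
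$$\mathcal E(h)=\int_{\hat G}\operatorname{Re}\Psi\,|\hat h|^2=\mathcal E_{\rm mig}(h)+\int\mathcal E_f(h)\,d\nu,\qquad \mathcal E_f(h)=|f|\int_{\hat G}(1-|\hat\pi|^2)|\hat h|^2 .$$

The central quantity is
$$\boxed{\ \gamma(q)=\inf_{\|h\|_2^2\le 1/(4q)}\Big\{q\,\mathcal E(h)+\int m\,(1\wedge qm)\,E\big(1-h(U-U')\big)^2\,d\nu\Big\}.\ }\tag{1}$$
It plays the role of the rate at which a lineage is lost when lineages have density $q$. The choice $h=0$ gives the non-spatial rate. The optimal $h$ accounts for the depletion of lineages near a given one. We also put
$$\beta(q)=\int_{m>1/q}m\,d\nu,\qquad \chi(q)=\int_{m>1/q}m\log\frac1{1-u}\,d\nu .$$
All three functions are nondecreasing.

**Ancestors.** Sample individuals $(x_i,l_i)_{i\ge1}$ from a Poisson process with intensity $dx\,dl$ on $G\times(0,\infty)$, and call $l_i$ the *level* of $i$. Let $X_i(t)$ be the position of the lineage of $i$, and let $\Pi_t$ be the partition generated by the mergers. Its blocks are the *ancestors*.

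Let $\mathcal A_t^q$ be the point process of positions of the ancestors that have a descendant of level at most $q$. Write its intensity as $\rho_q(t)\,dx$, and put $\rho=\rho_\infty$. There is *dust* if $\Pi_t$ has singletons with positive probability. The model *comes down from infinity* if $\mathcal A^\infty_t$ is a.s. locally finite.

**Limit models.** Continuum models with infinite rates are defined as limits. Take any sequence of finite-rate models on $G$, indexed by $L$, in which the displacement of one lineage at time $t$ is tight. Along a subsequence, $((x_i,l_i,X_i(t))_i,\Pi_t)$ converges in law in the product topology. By Helly's theorem we may also assume that $\gamma_L\to\gamma$ and $\chi_L\to\chi$ pointwise in $[0,\infty]$. We call any such limit a *limit model*.

This covers truncation limits and rescaling limits. Our results hold for every limit point, so we neither need nor prove uniqueness of the limit. If the migration is fixed and $\nu_L\uparrow\nu$, then $\gamma$ is still given by (1). Indeed, the functionals increase and are weakly lower semicontinuous on a weakly compact set.

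### 1.3 The main theorem

For $q\in(0,\infty]$, define the solution of $v'=-v\gamma(v)$, $v(0)=q$, by
$$v_q(t)=\inf\Big\{p\in(0,q]:\int_p^q\frac{dy}{y\gamma(y)}\le t\Big\}.$$
Convergence of $\int^\infty$ or $\sum^\infty$ always refers to a sufficiently remote tail.

**Theorem 1.** There are universal constants $c,C>0$ such that the following hold for every $t>0$ and every limit model.

**(a)** There is dust if and only if $\gamma$ is bounded.

**(b)** $\rho_q(t)\le C\,v_q(ct)$ for all $q\in(0,\infty]$. In particular, the model comes down from infinity if
$$\int^\infty\frac{dq}{q\gamma(q)}<\infty.\tag{2}$$

Suppose in addition that, for some finite $K$,
$$\chi\le K\gamma.\tag{L}$$

**(c)** $\rho_q(t)\ge c\,v_q(C(1+K)t)$ for all $q\in(0,\infty]$.

**(d)** If (2) fails, then a.s. every nonempty open set contains infinitely many ancestors.

Thus under (L), condition (2) is necessary and sufficient. By (3) below, (L) holds whenever the impacts are bounded away from 1. Example C shows that it cannot be omitted. When $G$ is a point, $q\gamma(q)\asymp\psi(q)$ for $q\ge1$, so the criteria are those of Pitman and Schweinsberg.

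### 1.4 The hierarchical Cannings process

Let $G=\Omega_N^\infty$, with its decreasing chain of subgroups $B_k$, $k\in\mathbb Z$, of measure $N^{-k}$. Cosets of $B_k$ are called $k$-balls. Our scale $k$ is level $-k$ of [GH2], and we absorb normalising powers of $N$ into the rates.

A lineage migrates to a uniform point of its $k$-ball at rate $c_k$. Each $k$-ball is hit at rate $\nu_k(dr)=r^{-2}\Lambda_k(dr)$ by an event that marks each lineage in it with probability $r$. We allow both conventions: either all lineages in the ball are reshuffled, or only the marked ones move. Let $A_k$ be the total rate at which a lineage is relocated at scales $\le k$. We assume that $A_k$ is finite, and positive for large $k$.

As in [GH2], model $L$ discards the scales $k>L$. It adds Fleming–Viot or Cannings resampling inside $L$-balls, with pair merger rate $d^*_LN^L$, where $d_L^*\to d^*\in[0,\infty]$. Such resampling is a limit of finite-rate events in $L$-balls with the same pair rate. By a diagonal argument, every limit as $L\to\infty$ is therefore a limit model.

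For $j<n\le\infty$ put
$$S_{j,n}=\sum_{j<k\le n}N^{-k}|\Lambda_k|+d^*1_{\{n=\infty\}},\qquad W_{j,n}=\sum_{j\le k<n}\frac{N^k}{A_k},$$
$$b_j=\sum_{k\le j}\int r\,(1\wedge rN^{j-k})\,\nu_k(dr),\qquad g_j=b_j+N^j\sup_{j<n\le\infty}\min\{S_{j,n},1/W_{j,n}\}.$$

**Theorem 2.** Whenever $A_j>0$, we have $\frac13\gamma(N^{j-1})\le g_j\le16N\gamma(N^j)$. Moreover:

**(a)** There is no dust iff either $\sum_k\int r^{-1}\Lambda_k(dr)=\infty$, or both $d^*>0$ and $\sum^\infty N^k/A_k<\infty$.

**(b)** Suppose that $\int\log\frac1{1-r}\,\Lambda_k(dr)\le K_0|\Lambda_k|$ for some $K_0$ and all $k$. Then (L) holds, and the model comes down from infinity iff $\sum^\infty 1/g_j<\infty$.

The dichotomy in [GH2] is phrased through recurrence at coarse scales. Part (a) shows that for general rates only the fine scales matter. In particular, transient motion does not force dust.

The examples use the immediate bound $g_j\le2A_j$.

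**Example A (stable models).** Let $A_k\asymp N^{\alpha k}$ and $\Lambda_k=N^{\theta k}\Lambda$, with $0<\theta\le\alpha$ and $\Lambda\ne0$ satisfying the hypothesis of (b). As $t\downarrow0$,
$$\rho(t)\asymp\begin{cases}t^{-1/\alpha}&\text{if }\theta\ge1,\text{ or if }\alpha>1\text{ and }d^*=\infty,\\ t^{-1}&\text{if }\theta<1<\alpha\text{ and }0<d^*<\infty,\\ t^{-1/\theta}&\text{otherwise.}\end{cases}$$

**Example B (migration can cause coming down from infinity).** Take $N=2$, $d^*=0$, $k_1=1$ and $k_{i+1}=k_i+2^{k_i}$. Let $\nu_{k_i}=2^{k_i}i^{-2}\delta_{1/2}$, and let all other $\nu_k$ vanish. Without migration, $g_j\le2^{k_i+2}$ for $k_i\le j<k_{i+1}$, so the model stays infinite. With $c_k=4^k$ we have $g_j\ge2^j/(4(j+1)^2)$, so it comes down. Hence no criterion based on the events alone can be correct in general.

**Example C ((L) is needed).** Following [F], take no migration, $d^*=0$, and events $\nu_k=(\log k)\delta_1$ for $k\ge2$ only. Then $g_j\le2j\log j$, so (2) fails. But the ancestors correspond to the maximal balls that have been hit. Hence $\rho(t)\le\sum_{k\ge2}N^k((k-1)!)^{-t}<\infty$.

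### 1.5 Euclidean space

The spatial Λ-Fleming–Viot model has $G=\mathbb R^d$, $f=u1_{B(0,R)}$ and $r=1$. We allow any additional Lévy migration and any $\nu(dR,du)$ with $\int m(1\wedge R^2)\,d\nu<\infty$. We take limits of increasing finite-rate truncations of $\nu$. Put $\psi(q)=\int(e^{-qm}-1+qm)\,d\nu$.

**Theorem 3.** Suppose the impacts are bounded away from 1.

**(a)** If $d\ge3$, then $q\gamma(q)\asymp\psi(q)$, with constants depending only on $d$. So the model comes down from infinity iff $\int^\infty dq/\psi(q)<\infty$.

**(b)** The same criterion holds for $d=1,2$ if $\beta(q)=O(q^{1-\varepsilon})$ as $q\to\infty$, for some $\varepsilon\in(0,1)$.

**(c)** Let $\nu=R^{-d-1-\alpha}dR\,\delta_u$ with $0<\alpha<2$, which includes the stable limits of [BeEV]. Then $\rho(t)\asymp t^{-d/\alpha}$ in every dimension.

### 1.6 Coalescing Markov processes

The last result addresses the problem of [EMS] and needs no group structure. Let $E$ be a second countable locally compact Hausdorff space with a Radon measure $\mu$ of full support. Let $X$ and $\hat X$ be conservative Feller processes with transition densities $p_t(x,y)$ and $p_t(y,x)$ with respect to $\mu$, satisfying the Chapman–Kolmogorov equations. Particles move as independent copies of $X$ and coalesce when they meet.

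**Theorem 4.** Suppose that $I(t)=\int_0^t\sup_{x,y}p_s(x,y)\,ds$ is finite. For every countable initial set and every Borel set $B$,
$$E\,\#\{\text{particles in }B\text{ at time }t\}\le24\,\mu(B)\,I(t)/t.$$
Almost surely, the system is locally finite at all positive times.

For an arbitrary Lévy process on ℝ with exponent $\Psi$, started from the sample of §1.2,
$$\rho(t)\asymp\int_{\mathbb R}\frac{d\xi}{1+t\operatorname{Re}\Psi(\xi)}$$
with universal constants. If the integral diverges, no two sampled particles ever meet.

The first part requires only an upper bound on the heat kernel, such as $p_s\le Cs^{-a}$ for small $s$ with $a<1$.

**Methods.** For the upper bounds we add a sparse Poisson set of lineages, an analogue of sprinkling in percolation. It captures a fixed fraction of any configuration, however correlated. For the lower bounds we follow the mass of a family forward in time. Moment bounds for family sizes and the mass martingale are classical tools for coalescing random walks [BG]. Related density estimates on graphs appear in [HLYZ].

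## 2. Two and three lineages

In §§2–4 the model has finite rate. Fix $p>0$ and call an event *large* if $m>1/p$. The *pruned model* is obtained by setting $r=0$ in large events. It has the same form $\mathcal E$. Write $H=h(U-U')$ and
$$\mathcal K(h)=\int_{m\le1/p}m^2E(1-H)^2\,d\nu,\qquad\gamma^\circ=p\inf_{\|h\|_2^2\le1/(4p)}(\mathcal E+\mathcal K)(h).$$

In these infima we may take $0\le h\le1$, since truncation decreases every term. For a large event, $U-U'$ has density at most $1/|f|\le p$. So $EH^2\le1/4$ and $\frac14\le E(1-H)^2\le1$. Therefore
$$\gamma^\circ+\tfrac14\beta(p)\le\gamma(p)\le\gamma^\circ+\beta(p).\tag{3}$$

For the rest of this section we work in the pruned model.

**Reversal.** Consider $n$ lineages, killed at their first merger. Suppose an event centred at $z$ involves exactly the lineages in a set $S$ and causes no merger. It moves $x$ to $y$, where $y_i=x_i$ for $i\notin S$, with density
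$$P(\mathrm{Bin}(|S|,r)\le1)\prod_{i\in S}\frac{f(x_i-z)f(y_i-z)}{|f|}\prod_{i\notin S}(1-f(x_i-z)).$$
This is symmetric in $x$ and $y$. The killed generator is thus the migration generator plus a bounded symmetric operator. Its adjoint is the killed generator of the same model with reversed migration, whose law we denote by $\hat P$.

Consequently, $n$ lineages started from Haar measure on $G^n$, and not yet merged at time $t$, have density $D^{(n)}_t(y)=\hat P_y(\text{no merger by }t)$. By consistency,
$$D^{(3)}_t(y_1,y_2,y_3)\le D_t^{(2)}(y_1,y_2)\le1.\tag{4}$$

Define
$$V(t)=\int P_{0,x}(\text{merged by }t)\,dx,\qquad V_3(t)=\iint P_{0,x,y}(\text{all merged by }t)\,dx\,dy.$$
The Markov property and (4) give $V(s+t)\le V(s)+V(t)$.

**Lemma 5.** $\frac18\min(1,2t\gamma^\circ)\le pV(t)\le1+6t\gamma^\circ$.

*Proof.* The difference of two lineages, killed at their merger time $\tau$, is a symmetric Markov process. Its killing rate $\kappa\in L^1\cap L^\infty$ satisfies $\int\kappa(1-h)^2=\mathcal K(h)$. Its Dirichlet form is $\mathcal J(h)+\int\kappa h^2$, where
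$$\mathcal J=2\mathcal E_{\rm mig}+\int\big(\mathcal O_f+(1-r^2)|f|^2\operatorname{Var}H\big)\,d\nu,$$
$$\mathcal O_f(h)=|f|\int(1-f(x))\big[\operatorname{Var}h(U-x)+\operatorname{Var}h(x-U)\big]dx.$$
Here $\mathcal O_f$ comes from events involving exactly one lineage, and the other term from events involving both.

By Plancherel, $\mathcal E_f(h)=|f|\int\operatorname{Var}h(x-U)\,dx=|f|\int\operatorname{Var}h(U-x)\,dx$. Hence
$$2\mathcal E_f=\mathcal O_f+|f|^2\big[E\operatorname{Var}(H|U)+E\operatorname{Var}(H|U')\big].$$
The bracket is at most $2\operatorname{Var}H$, and by the Efron–Stein inequality it is at least $\operatorname{Var}H$. Also $r^2|f|^2\operatorname{Var}H\le m^2E(1-H)^2$. So $\mathcal J\le2\mathcal E$ and $\mathcal E\le\mathcal J+\mathcal K$, which gives
$$\tfrac12(\mathcal E+\mathcal K)\le\mathcal J+\mathcal K\le2(\mathcal E+\mathcal K).\tag{5}$$

Let $\mathcal R$ be the resolvent of the killed process with parameter $1/t$. Put $h_*(x)=E_xe^{-\tau/t}=\mathcal R\kappa(x)$. Completing the square shows that $h_*$ minimises $\|h\|_2^2+t(\mathcal J+\mathcal K)(h)$, with minimum $t\int\kappa(1-h_*)$. Since $t(1-h_*)=\mathcal R1$, symmetry identifies the minimum as
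$$\hat V:=\int h_*=\int_0^\infty e^{-y}V(ty)\,dy.$$

Distinguishing whether $\|h\|_2^2\le1/(4p)$ and using (5), we obtain
$$\min(\tfrac14,\tfrac12t\gamma^\circ)\le p\hat V\le\tfrac14+2t\gamma^\circ.$$
Finally, monotonicity and subadditivity of $V$ give $e^{-1}V(t)\le\hat V\le2V(t)$. ∎

**Lemma 6.** $V_3(t)\le3V(t)\,(V(t)+1/p)$.

*Proof.* By translation invariance we may take the centre of the first merging event as the origin. For two lineages this gives
$$V(t)=\int_0^tds\int d\nu\iint D_s^{(2)}(y_1,y_2)\,r^2f(y_1)f(y_2)\,dy_1dy_2.$$
For three lineages, the first merger marks at least one of the three pairs. Thus
$$V_3(t)\le3\int_0^tds\int d\nu\iiint D_s^{(3)}(y)\,r^2f(y_1)f(y_2)\,\Theta(y_3)\,dy.$$
Here $\Theta(y_3)$ is the probability that the third lineage joins the pair, either in this event or within a further time $t$. It does not depend on $y_1,y_2$, because the pair is relocated independently of them.

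Joining in this event contributes $m\le1/p$ to $\int\Theta$. Otherwise, Haar measure for the third lineage is mapped to the density $(1-f)+(1-r)f\le1$, independently of the new position of the pair. So joining later contributes at most $V(t)$. Now apply (4). ∎

## 3. The upper bound

**Lemma 7.** Let $q<\infty$, $\gamma(p)>0$ and $t=1/\gamma(p)$. For every $s\ge0$,
$$\rho_q(s+t)\le\tfrac{34}{35}\rho_q(s)+5p.$$

*Proof.* Each large event in $(s,s+t]$ produces at most one merged lineage. The lineages at time $s+t$ that continue one of these have intensity at most
$$t\,\nu(m>1/p)\le tp\beta(p)\le4p.$$
It remains to bound the system in which lineages are deleted when they are marked in a large event. By (3), one of the following two cases holds.

*Case 1: $t\beta(p)\ge1/2$.* Each lineage is deleted at rate $\beta(p)$. The remaining intensity is at most $e^{-1/2}\rho_q(s)$.

*Case 2: $t\gamma^\circ\ge1/2$.* The system with deletions is also a subsystem of the pruned model started from $\mathcal A_s^q$. To see this, draw marks in the large events of the pruned model without merging, and stop following the marked lineages. So it suffices to bound the pruned model.

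At time $s$, add an independent Poisson set of lineages with intensity $p$. By consistency, this does not change the law of the original lineages. Fix an original lineage, and let $Z$ be the number of added lineages that have merged with it by time $s+t$. Lemmas 5 and 6 give
$$a:=EZ=pV(t)\ge\tfrac18,\qquad EZ(Z-1)=p^2V_3(t)\le3a(a+1).$$
Hence
$$P(Z>0)\ge\frac{(EZ)^2}{EZ^2}\ge\frac a{4+3a}\ge\frac1{35}.$$

The joint law of $Z$ and the displacement of the lineage does not depend on its starting point. So the lineages with $Z=0$ have intensity at most $\frac{34}{35}\rho_q(s)$ at time $s+t$. Every other lineage coincides with an added one, and those have intensity at most $p$. ∎

Put $p_k=q(69/70)^k$. By Lemma 7, an intensity of at most $350p_k$ becomes at most $345p_k=350p_{k+1}$ after a time
$$\frac1{\gamma(p_k)}\le70\int_{p_{k+1}}^{p_k}\frac{dy}{y\gamma(y)}.$$
Given $p\le q$, iterate up to the largest $k$ with $p_k\ge p$. Since $\rho_q$ is nonincreasing,
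$$\int_p^q\frac{dy}{y\gamma(y)}\le\frac t{70}\quad\Longrightarrow\quad\rho_q(t)\le356\,p.\tag{6}$$

## 4. The lower bound

### 4.1 The forward process

Let $w_0:G\to[0,1]$ be integrable. Between events, let $w$ evolve by the migration semigroup $Q_t$. Give each event an independent label $\eta$, uniform on $[0,1]$. With $f_z=f(\cdot-z)$ and $\bar w=\int f_zw/|f|$, let the event act by
$$\Phi w=(1-f_z)w+f_z\big((1-r)\bar w+r1_{\{\eta\le\bar w\}}\big).$$

Then $\Phi0=0$ a.s., and
$$\int d\nu\int dz\;E\|(\Phi w-w)-(\Phi w'-w')\|_1\le2\Big(\int|f|\,d\nu\Big)\|w-w'\|_1.$$
Picard iteration therefore gives a unique càdlàg $L^1$-valued solution of
$$w_t=Q_tw_0+\sum_{\text{events at }s\le t}Q_{t-s}(\Phi w_{s-}-w_{s-}),$$
and this solution is strong Markov.

Restrict $(z,f,r)$ to sets of finite measure that exhaust the space. The restricted processes have finitely many events in bounded time, and by Gronwall's lemma they converge to $w$. In particular $0\le w_t\le1$.

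We have the usual duality. For a.e. $x_1,\dots,x_n$,
$$E\prod_iw_t(x_i)=E_{x_1,\dots,x_n}\prod_{\text{lineages }y\text{ at time }t}w_0(y),\tag{7}$$
and the same holds with $1-w$ in place of $w$. For one event, (7) follows by expanding $E\prod_i\Phi w(x_i)$: the marked lineages share a single indicator. For finitely many events, compose in reverse order. Then pass to the limit.

The mass $M_t=\int w_t$ is a martingale of integrable variation. It changes only by the jumps $m(1_{\{\eta\le\bar w\}}-\bar w)$. Applying (7) for $1-w$ to a Poisson sample gives
$$Ee^{-qM_t}=E\prod_{y\in\mathcal A_t^q}(1-w_0(y)).\tag{8}$$

### 4.2 The mass cannot fall quickly

**Lemma 8.** Let $p=32/M_0$. If $t\gamma(p)\le1/32$, then $P(\inf_{s\le t}M_s\le M_0/2)\le1/2$.

*Proof.* Let $w^\circ$ be the forward process of the pruned model, started from $w_0$ and driven by the same events. Let $M^\circ$ be its mass. Integrate (7) with $n=2$. Unmerged pairs contribute at most $M_0^2$, by (4), and merged pairs contribute $V(t)M_0$. So $\operatorname{Var}M_t^\circ\le V(t)M_0$.

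Migration does not increase $\|w-w^\circ\|_1$. Neither, in mean over $\eta$, does applying the same map $\Phi$ to both functions. At a large event, the pruned and unpruned images of $w$ differ in mean $L^1$ norm by at most $2m\bar w$, and $\int\bar w\,dz=M$. Thus $E\|w_t-w_t^\circ\|_1\le2t\beta(p)M_0$.

Doob's inequality, applied to $(M_0-M_s)^+$, bounds the probability in the lemma by
$$\frac{2E(M_0-M_t)^+}{M_0}=\frac{E|M_t-M_0|}{M_0}\le2t\beta(p)+\sqrt{V(t)/M_0}.$$
By (3) and Lemma 5, each of the last two terms is at most $1/4$. ∎

Fix $t>0$ and define
$$\Gamma=\gamma+\chi+\frac1t,\qquad J(p,p')=\int_p^{p\vee p'}\frac{dy}{y\Gamma(y)}.$$

**Lemma 9.** $E\,J(32/M_0,\,32/M_t)\le100\,t$.

*Proof.* Put $\tau_0=0$ and $\tau_{i+1}=\inf\{s\ge\tau_i:M_s\le M_{\tau_i}/2\}$, and let $p_i=32/M_{\tau_i}$. All sums below run over the stages $i$ with $\tau_i\le t$, $M_{\tau_i}>0$ and $\Gamma(p_i)<\infty$. Other stages contribute nothing to $J$.

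A downward jump has size $m\bar w\le\min(m,uM_{s-})$. Call it *severe* if it exceeds $M_{s-}/2$. Let $O_i$ be the sum of $\log\frac1{1-u}$ over the severe jumps in $(\tau_i,\tau_{i+1}\wedge t]$. Throughout this interval $M_s\ge\frac14e^{-O_i}M_{\tau_i}$. Since $\Gamma$ is nondecreasing,
$$J(32/M_0,32/M_t)\le\sum_i\frac{\log4+O_i}{\Gamma(p_i)}.\tag{9}$$

A severe jump in stage $i$ requires $m>M_{\tau_i}/4>1/p_i$. Since $\int m\bar w\,dz=mM_{s-}$, the centres $z$ that can cause one have measure at most $2m$. So the compensator of $\sum_iO_i/\Gamma(p_i)$ grows at rate at most $2\chi(p_i)/\Gamma(p_i)\le2$. This sum therefore has mean at most $2t$.

Next let $T_i=1/(32\Gamma(p_i))\le t/32$. By Lemma 8 and the strong Markov property, $\tau_{i+1}\ge\tau_i+T_i$ with conditional probability at least $1/2$. For the stages where this happens, the intervals $[\tau_i,\tau_i+T_i)$ are disjoint subsets of $[0,33t/32]$. Hence $E\sum_iT_i\le33t/16$, that is, $E\sum_i1/\Gamma(p_i)\le66t$.

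The right side of (9) thus has mean at most $(66\log4+2)t<100t$. ∎

Markov's inequality and (8) now give, for every $q'$,
$$E\prod_{y\in\mathcal A_t^q}(1-w_0(y))\le e^{-32q/q'}+\frac{100\,t}{J(32/M_0,q')}.\tag{10}$$

## 5. Proof of Theorem 1

**Passing to the limit.** In every model $L$, and in the limit, the displacement $X_i(t)-x_i$ is independent of the sample, with a law not depending on $i$. So for $q<\infty$ and $0\le\varphi\in C_c(G)$,
$$E\sum_i1_{\{l_i\le q\}}\varphi(X_i(t))=q\int\varphi.$$
The expectation of each term converges as $L\to\infty$, and the total is constant. Hence the tails $\sum_{i>n}$ are small in $L^1$, uniformly in $L$.

It follows that $\mathcal A_t^q$ converges in law and that $\rho_q(t)$ converges. By bounded convergence of $J$, inequality (10) holds in the limit for $w_0\in C_c(G)$.

Let $s(l)$ be the intensity of positions at time $t$ of the individuals of level at most 1 whose block contains no other individual of level at most $l$. Members of a block share their position, so the same tail bound shows that $s(l)$ converges.

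In a finite-rate model, count each ancestor by its lowest descendant. The Mecke formula gives
$$\rho_q(t)=\int_0^qs(l)\,dl,\tag{11}$$
and this identity passes to the limit. There is dust iff $s(\infty)=\lim_{q\to\infty}\rho_q(t)/q$ is positive.

It suffices to prove (b) and (c) for finite $q$, because $\rho_q\uparrow\rho$ and $v_q\uparrow v_\infty$.

**(b)** Let $v_q(t/71)<p<q$. By dominated convergence, the hypothesis of (6) holds in model $L$ for all large $L$. Together with $\rho_q\le q$, this gives $\rho_q(t)\le356\,v_q(t/71)$. Under (2), $v_\infty(t/71)$ is finite.

**(a)** If $\gamma$ is unbounded, then $\int_{\varepsilon q}^qdy/(y\gamma(y))\to0$ as $q\to\infty$, for every $\varepsilon>0$. So $\rho_q(t)/q\to0$ by (b).

Conversely, work first in a finite-rate model, pruned at $p$. A lineage avoids being marked in large events with probability $e^{-t\beta(p)}$. A pair of lineages evolves in the same way in the pruned and unpruned models until both are marked in one event. So the expected number of individuals of level at most $l$ that merge with a given one in an event that is not large is at most $lV(t)$. By (3) and Lemma 5,
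$$s(l)\ge e^{-4t\gamma(p)}-l\,(1+6t\gamma(p))/p.$$
This passes to the limit. If $\gamma$ is bounded, letting $p\to\infty$ gives $s(l)\ge e^{-4t\sup\gamma}$ for all $l$.

**(c)** Let $p<v_q(400(1+K)t)$ and $p_0=e^{-400}p$. If $(1+K)\gamma(p)\ge1/t$, then $\Gamma\le2(1+K)\gamma$ on $[p,q]$. Otherwise $\Gamma\le2/t$ on $[p_0,p]$. In both cases $J(p_0,q)\ge200t$.

Put $M_0=32/p_0$. If $M_0<|G|$, choose $w_0\in C_c(G)$ with values in $[0,1]$ and mass $M_0$. Then (10) with $q'=q$ gives
$$\rho_q(t)M_0\ge1-E\prod_{y\in\mathcal A_t^q}(1-w_0(y))\ge\tfrac12-e^{-32}\ge\tfrac13.$$
If $|G|\le M_0$, then directly $\rho_q(t)\ge(1-e^{-q|G|})/|G|\ge1/(3M_0)$. In both cases $\rho_q(t)\ge e^{-400}p/96$.

**(d)** If (2) fails and (L) holds, then $J(p,\infty)=\infty$ for every $p$. Take a nonzero $w_0\in C_c(G)$ with values in $[0,\frac12]$, supported in a given open set. In (10), let $q\to\infty$ and then $q'\to\infty$. We obtain $\prod_{y\in\mathcal A_t^\infty}(1-w_0(y))=0$ a.s., so the open set contains infinitely many ancestors. Apply this to a countable base. ∎

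## 6. Evaluating γ

### Proof of Theorem 2

Work in model $L>j$. There $n$ ranges over $(j,L]$, and $S_{j,L}$ includes $d_L^*$. The resulting $g_j$ converges to the stated one as $L\to\infty$.

Scale $k$ contributes $N^k\nu_k$ to $\nu$, with $m=rN^{-k}$ and with $U-U'$ uniform on $B_k$. At $q=N^j$, the weights of $E(1-H)^2$ in (1) therefore sum to $b_j$ over $k\le j$, and to $N^jS_{j,n}$ over $j<k\le n$.

Let $P_k$ denote averaging over $k$-balls. Then
$$\mathcal E(h)=\sum_k(A_k-A_{k-1})\|h-P_kh\|_2^2=\sum_kA_k\|P_{k+1}h-P_kh\|_2^2.$$

*Lower bound for γ.* Let $h$ be admissible for $q=N^j$, and let $h_k$ be its average on $B_k$. Then $h_k\le1/2$ for $k\le j$, and $E(1-H)^2\ge(1-h_k)^2$ at scale $k$. So the scales $k\le j$ contribute at least $b_j/4$.

Also $\mathcal E(h)\ge\sum_kA_kN^{-k-1}(h_{k+1}-h_k)^2$. By Cauchy–Schwarz, $(h_k-h_j)^2\le NW_{j,k}\,\mathcal E(h)$ for $k>j$.

Fix $n>j$. If $h_k\le3/4$ for all $k\in(j,n]$, these scales contribute at least $N^jS_{j,n}/16$. Otherwise $\mathcal E(h)\ge1/(16NW_{j,n})$. Hence $\gamma(N^j)\ge g_j/(16N)$.

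*Upper bound for γ.* If $S_{j,L}W_{j,L}<1$, the choice $h=0$ gives $\gamma(N^j)\le g_j$. Otherwise let $n$ be the first index with $S_{j,n}W_{j,n}\ge1$, and take
$$h=\sum_{j\le k<n}\alpha_k1_{B_{k+1}},\qquad\alpha_k=\frac{N^k}{A_kW_{j,n}}.$$
Then $0\le h\le1_{B_{j+1}}$, so $h$ is admissible for $q=N^{j-1}$. Moreover $h=1$ on $B_n$.

For $k\le l$ we have $\mathcal E(1_{B_{k+1}},1_{B_{l+1}})\le A_kN^{-l-1}$. Thus
$$\mathcal E(h)\le\frac2{W_{j,n}}\sum_l\alpha_lN^{-l-1}\sum_{k\le l}N^k\le\frac2{W_{j,n}}.$$
With $S_{j,j}=0$, the choice of $n$ gives
$$\gamma(N^{j-1})\le b_j+N^j\big(S_{j,n-1}+2/W_{j,n}\big)\le3g_j.$$

*Part (a).* The sequence $b_j$ increases to $\sum_k\int r^{-1}\Lambda_k(dr)$. If this sum is finite, then $N^j\sum_{k>j}N^{-k}|\Lambda_k|$ is bounded. In that case $g_j$ is unbounded exactly when $d^*>0$ and $W_{j,\infty}<\infty$. Apply Theorem 1(a).

*Part (b).* Only the scales with $N^k<q$ contribute to $\chi(q)$. At such a scale $EH^2\le1/4$ for admissible $h$, so the scale contributes at least $|\Lambda_k|/4$ to the functional in (1). Since $r^{-1}\log\frac1{1-r}\le1+\log\frac1{1-r}$, it contributes at most $(1+K_0)|\Lambda_k|$ to $\chi(q)$. So (L) holds. Finally, (2) is equivalent to $\sum^\infty1/g_j<\infty$. ∎

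### Proof of Theorem 3

Put $\gamma_0(q)=\int m(1\wedge qm)\,d\nu$, which is comparable to $\psi(q)/q$. By (3) and the choice $h=0$, we have $\beta/4\le\gamma\le\gamma_0$.

**(a)** Here $|f|=m$. For each event type, Cauchy–Schwarz and scaling give
$$(EH)^2=\Big|\int|\hat\pi|^2\hat h\Big|^2\le\frac{\mathcal E_f(h)}m\int\frac{|\hat\pi|^4}{1-|\hat\pi|^2}=\frac{C_d\,\mathcal E_f(h)}{m\,|B(0,R)|}\le\frac{C_d\,\mathcal E_f(h)}{m^2}.$$
The constant $C_d$ is finite because $|\xi|^{-2}$ is locally integrable when $d\ge3$. So either $E(1-H)^2\ge1/4$, or $q\mathcal E_f(h)\ge qm^2/(4C_d)$. Integrating over $\nu$ gives $\gamma\ge c_d\gamma_0$.

**(b)** By Fubini, as $q\to\infty$,
$$\gamma_0(q)=q\int_q^\infty\beta(y)y^{-2}\,dy\le\beta(q^{1/\varepsilon})+O(1).$$
Substituting $y=q^{1/\varepsilon}$ shows that convergence of $\int^\infty dq/(q\gamma_0)$ implies convergence of $\int^\infty dy/(y\beta)$. So the tests for $\beta$, $\gamma$ and $\gamma_0$ agree.

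**(c)** Rescaling space in (1) gives $\gamma(q)=\gamma(1)q^{\alpha/d}$. We have $\gamma(1)\ge\beta(1)/4>0$. A smooth $h$ with small support, equal to 1 near the origin, shows that $\gamma(1)<\infty$. Apply Theorem 1(b) and (c). ∎

## 7. Proof of Theorem 4

By monotone convergence, we may start with $n<\infty$ particles. Let $\bar\rho(t)$ be the essential supremum of their intensity with respect to $\mu$. Since $\sup p_s$ is nonincreasing in $s$, we have $t\bar\rho(t)\le nI(t)$. We shall prove that
$$\bar\rho(2t)\le\tfrac14\bar\rho(t)+6I(t)/t.\tag{12}$$
Then $a(t)=t\bar\rho(t)$ satisfies $a(t)\le\frac12a(t/2)+12I(t)$. Iteration gives $a(t)\le24I(t)$, as claimed.

**Traps.** Put $q=6I(t)/t$, and reset the clock to 0 at time $t$. Give each current particle an independent $X$-path. Add an independent Poisson system of non-interacting $X$-paths, the *traps*, with initial intensity $q\mu$. The measure $\mu$ is invariant, so the traps have intensity $q\mu$ at all times.

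At first keep only the traps started in a compact set. Rank all the paths, with the traps highest. Whenever the path followed by a particle meets a higher path, let the particle switch to the highest path at that point.

There are finitely many switches, and particles at the same point follow the same path. By the strong Markov property at the switching times, the particles form the required coalescing system. A particle that has met a trap stays on traps from then on.

Let the compact set increase to $E$. The expected number of particles in $B$ after time $t$ is then at most
$$q\mu(B)+\bar\rho(t)\int\mu(dx)\,P_x(X_t\in B,\ X\text{ meets no trap in }[0,t]).\tag{13}$$

Fix a compatible metric whose closed balls are compact. By quasi-left-continuity, two independent paths a.s. meet in $[0,t]$ iff the infimum of their distance there is zero. This condition is invariant under time reversal, which turns the stationary $X$-paths into $\hat X$-paths. So the integral in (13) equals
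$$\int_B\mu(dy)\,\hat P_y(\hat X\text{ meets no trap in }[0,t]),$$
where the traps $\hat Y^i$ now move as $\hat X$. To obtain (12), it remains to bound this probability by $1/4$.

**Second moment.** Put
$$k(y,y')=\frac{1_{B(y,\varepsilon)}(y')}{\mu(B(y,\varepsilon))},\qquad Z=\sum_i\int_0^tk(\hat X_s,\hat Y_s^i)\,ds.$$
Then $E(Z\mid\hat X)=qt$. From any two starting points, $Ek(\hat X_s,\hat Y_s)\le\sup p_s$. The Poisson variance formula and the Markov property give $\operatorname{Var}Z\le2qt\,I(t)$. Hence
$$P(Z>0)\ge\frac{qt}{qt+2I(t)}=\frac34.$$

For each compact set $F$, the Feller property gives a compact set $F'$ with $\hat P_x(\hat X_s\in F')\ge1/2$ for all $x\in F$ and $s\le t$. By the strong Markov property,
$$\int\mu(dx)\,\hat P_x(\text{hit }F\text{ by time }t)\le2\mu(F')<\infty.\tag{14}$$
So only finitely many traps come within distance 1 of the range of $\hat X$. Letting $\varepsilon\downarrow0$ shows that $\hat X$ meets a trap with probability at least $3/4$. This proves (12).

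Inequality (14) also holds for $X$. With the intensity bound at time $s>0$, it shows that only finitely many of the particles present at time $s$ visit a given compact set during $[s,T]$. This gives local finiteness at all positive times simultaneously.

**Lévy processes.** If the integral in the theorem is finite, Fourier inversion gives $\sup p_s\le\frac1{2\pi}\int e^{-s\operatorname{Re}\Psi}$. Therefore
$$\frac{I(t)}t\le\frac1\pi\int\frac{d\xi}{1+t\operatorname{Re}\Psi(\xi)},$$
which yields the upper bound.

For the lower bound, define $V(t)$ and $s(l)$ as before. Then $s(l)\ge1-lV(t)$, so (11) gives $\rho(t)\ge1/(2V(t))$.

The difference of two particles is a symmetric Lévy process with exponent $2\operatorname{Re}\Psi$. Let $\tau$ be its hitting time of 0. The Kesten–Bretagnolle theorem [B, §II.5] gives
$$\int E_xe^{-\tau/t}\,dx=\Big(\frac1{2\pi}\int\frac{d\xi}{1+2t\operatorname{Re}\Psi(\xi)}\Big)^{-1},$$
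with value zero if the integral diverges. Since $V(t)\le e\int E_xe^{-\tau/t}dx$, both remaining claims follow. ∎
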